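\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem*{conj}{Conjecture}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}
\title[Conjugate Dimension over $p$-adic Fields]{The Conjugate Dimension of Algebraic Elements over $p$-adic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite extension $K$ of $\bQ_p$, let $D(K,n)$ be the largest degree of an element, algebraic over $K$, whose conjugates span a $K$-vector space of dimension at most $n$. We determine the growth of $D(K,n)$ for every $K$. It is governed either by tame ramification and Landau's function, or by wild ramification and Schur's bound. In particular, $D(\bQ_p,n)^{1/n}$ tends to $p$ for odd $p$, and to $4$ for $p=2$.
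\end{abstract}

\maketitle

\section{Introduction}

The conjugates of a normal basis generator are linearly independent, but those of other elements can span a space of dimension far below their degree. This dimension is called the \emph{conjugate dimension}. Write $D(K,n)$ for the largest degree over a field $K$ of a separable element of conjugate dimension at most $n$. Its value is known for $\bQ$, for cyclotomic fields and for finite fields \cite{BDEPS}. How large is it when $K$ is a finite extension of $\bQ_p$?

The answer involves two constants. One is the order $q$ of the residue field. For the other, put $E=K(\zeta_p)$ if $p$ is odd and $E=K(\zeta_4)$ if $p=2$. Let $t=[E:K]$, let $p^a$ be the number of roots of unity of $p$-power order in $E$, and set
$$w=p^{(a+1/(p-1))/t}\quad(p\mbox{ odd}),\qquad w=2^{1+a/t}\quad(p=2).$$
Let $g(n)$ be the largest order of a permutation of $n$ letters, so that $\log g(n)\sim\sqrt{n\log n}$ \cite{Landau}. Our result is

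\begin{thm}\label{main}
Let $K$ be a finite extension of $\bQ_p$. As $n\to\infty$,
$$D(K,n)=\begin{cases}
q^n\,g(n)\exp\bigl(O(\sqrt{n/\log n})\bigr)&\mbox{if }q\geq w,\\[2pt]
w^n\exp\bigl(O(\log^4 n)\bigr)&\mbox{if }q<w,
\end{cases}$$
with implied constants depending only on $K$.
\end{thm}

For odd $p$, the field $\bQ_p$ falls under the first case and $\bQ_p(\zeta_p)$ under the second. The field $\bQ_2$ falls under the second, with $w=4$.

The function $D(K,n)$ was introduced by Berry, Dubickas, Elkies, Poonen and Smyth \cite{BDEPS}, who proved that $D(\bQ,n)=2^nn!$ for all but seven values of $n$. Over $\bQ$ one finds the largest finite subgroup of $\GL_n(\bQ)$ and realizes it as a Galois group. Over a $p$-adic field this approach fails: for large $n$, not even a maximal $p$-subgroup of $\GL_n(K)$ is a Galois group, because it needs too many generators. To our knowledge, the exponential growth rate had not been determined for any such field. That few generators can still produce a very large subgroup of an iterated wreath product was shown, by probabilistic methods, by Ab\'ert and Vir\'ag \cite{AV}. Here we obtain large Galois groups by controlling the traces of characters in a tower of extensions of degree $p$. The same argument gives the growth of the largest splitting field of a polynomial of degree $n$ (Corollary \ref{poly}).

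Theorem \ref{main} is asymptotic, and we do not obtain an exact formula. Nor do we expect its second error term to be optimal, which leads to the

\begin{conj}
If $q<w$, then $D(K,n)=w^n\exp(O(\log^2n))$.
\end{conj}

\section{Preliminary Results}

Fix $K$, with prime element $\pi$, absolute ramification index $e$ and $q=p^f$. Put $\beta=p^{1/(p-1)}$ and $\lambda=\max(q,w)$. The letter $C$ stands for positive constants depending only on $K$. For a finite extension $F/K$, let $G_F$ be the absolute Galois group and $X(F)=\Hom(G_F,\bF_p)$. Homomorphisms from $G_F$ are continuous with finite image. For a finite group $G$, write $|G|=|G|_p|G|_{p'}$ for the factorization into a power of $p$ and an integer prime to $p$.

Call a finite group \emph{local} if it is a Galois group over some finite extension of $K$. Local groups are solvable, and their subgroups and quotients are local. In a local group $G$, let $P$ be the wild inertia group and let $\tau$ generate a complement to $P$ in the inertia group. All such complements are conjugate, so there is a Frobenius lift $\varphi$ normalizing $\langle\tau\rangle$. Then $G=P\langle\tau,\varphi\rangle$, and $\varphi\tau\varphi^{-1}=\tau^{q'}$ for a power $q'$ of $q$. In particular,
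\begin{equation}\label{two}
\mbox{$|G|_{p'}$ divides the product of the orders of two $p'$-elements of $G$.}
\end{equation}
For every prime $\ell$, the cyclotomic character of $G_K$ has open image in $\bZ_\ell^\times$. Hence there is a constant $C_\ell$ such that
\begin{equation}\label{order}
\mbox{an element of $\ell$-power order in $\GL_n(K)$ has order at most $C_\ell n$.}
\end{equation}

We also use Schur's bound \cite[Theorem $2'$]{SerreBounds}. Let $S$ be a finite $p$-group with a faithful representation of dimension $n\geq1$ over $\overline K$ whose traces lie in $K$, and put $u=\lfloor n/t\rfloor$. Then $\log_p|S|$ is at most $au+v_p(u!)$ for odd $p$, and at most $n+(a-1)u+v_2(u!)$ for $p=2$. The bound is stated for number fields. It applies here because the traces lie in the number field $K\cap\bQ(\mu_{p^\infty})$, which has the same invariants $t$ and $a$ as $K$. We deduce
\begin{equation}\label{schur}
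|S|\leq w^n/\beta.
\end{equation}
For $u\geq1$ this follows from $v_p(u!)\leq(u-1)/(p-1)$. For $u=0$ it follows from $t\leq p-1$ when $p$ is odd, and from $a\geq2$ when $p=2$.

As in \cite{BDEPS}, the problem translates into one about representations.

\begin{lem}\label{translate}
$D(K,n)$ is the largest order of the image of a representation of $G_K$ on a $K$-vector space of dimension at most $n$.
\end{lem}
\begin{proof}
The image of $G_K$ on the span of the conjugates of $\alpha$ has order at least the degree of $\alpha$. Conversely, let $G=\Gal(L/K)$ act faithfully on $V$. As $K$ is infinite, some $v\in V$ has trivial stabilizer. The module $K[G]v$ embeds in $K[G]$ by Maschke's Theorem, and hence in $L$ by the Normal Basis Theorem. The image of $v$ has degree $|G|$ and conjugate dimension at most $\dim V$.
\end{proof}

The two constants come from the next two examples.

\begin{exmp}\label{extame}
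Let $K_d/K$ be unramified of degree $d$ and let $x^{q^d-1}=\pi$. Then $V_d=K_dx$ is a representation of $G_K$ of dimension $d$. It cuts out an extension with residue degree $d$ and ramification index $q^d-1$.
\end{exmp}

\begin{exmp}\label{exwild}
Let $\mu$ be the group of roots of unity of $p$-power order in $E$. Put $S_0=\mu\rtimes\Gal(E/K)$ if $p=t=2$, and $S_0=\mu$ otherwise. This group acts faithfully on the $K$-vector space $E$. So $S_k=S_{k-1}\wr(\bZ/p\bZ)$ is a subgroup of $\GL_{tp^k}(K)$, with
$$|S_k|=w^{tp^k}/\beta,\qquad S_k^{\rm ab}\cong S_0^{\rm ab}\times(\bZ/p\bZ)^k.$$
\end{exmp}

\begin{rem}
Although $S_k$ attains \eqref{schur}, it is not a Galois group over $K$ for large $k$, since $\dim X(K)\leq[K:\bQ_p]+2$.
\end{rem}

The upper bound in Theorem \ref{main} rests on four lemmas.

\begin{lem}\label{tame}
Let $G\subset\GL_n(K)$ be local. Then $[G:P]\leq Cn\,g(n)q^n$. If $G$ is irreducible and primitive over $K$, then also $|G|_p\leq Cn^4$.
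\end{lem}
\begin{proof}
An abelian $p'$-subgroup of $\GL_n(K)$ spans a product of unramified extensions of $K$ whose degrees sum to at most $n$. Its order is therefore at most $q^n$. In the case of $\langle\tau\rangle$, let $\delta\leq g(n)$ be the least common multiple of these degrees. Then $\tau^{q^\delta}=\tau$, so $A=\langle\tau,\varphi^\delta\rangle$ is abelian, of index at most $\delta$ in $\langle\tau,\varphi\rangle$. Its Sylow $p$-subgroup is cyclic, so $|A|\leq Cnq^n$ by \eqref{order}. This proves the first claim.

If $G$ is primitive, an abelian normal subgroup has only one isotypic component. It therefore spans a field and is cyclic. In particular every characteristic abelian subgroup of $P$ is cyclic. By a theorem of P.~Hall \cite[Theorem 5.4.9]{Gorenstein}, $P$ is a central product of a trivial or extraspecial group with a group having a cyclic subgroup of index at most $2$. A faithful representation of an extraspecial group of order $p^{2j+1}$ has dimension at least $p^j$, so the first factor has order at most $pn^2$. By \eqref{order}, both the second factor and the cyclic Sylow $p$-subgroup of $G/P$ have order at most $Cn$.
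\end{proof}

Given $\ell_0\geq p$, let $\|G\|$ be obtained from $|G|$ by removing all prime factors $\ell\leq\ell_0$ other than $p$. The next proof is the usual induction for solvable permutation groups, as in \cite{Dixon}.

\begin{lem}\label{perm}
If $\ell_0$ is large enough in terms of $p$, then every solvable permutation group $T$ of degree $r$ satisfies $\|T\|\leq\beta^{r-1}$.
\end{lem}
\begin{proof}
The intransitive case follows by induction on $r$. If $T$ is transitive with $b$ blocks of size $c$, where $1<c<r$, induction gives $\|T\|\leq\beta^{b(c-1)}\beta^{b-1}=\beta^{r-1}$. Suppose $T$ is primitive. If $r\leq\ell_0$, then $\|T\|=|T|_p\leq p^{v_p(r!)}\leq\beta^{r-1}$. Otherwise we use that $T$ is an affine group, so that $|T|\leq r^{1+\log_2r}$. This is at most $\beta^{r-1}$ for $r>\ell_0$, once $\ell_0$ is large.
\end{proof}

\begin{lem}\label{dichotomy}
There are constants $\ell_0$ and $C_0$ such that every irreducible local subgroup $G\subset\GL_m(K)$ satisfies $|P|\leq C_0$ or $\|G\|\leq\lambda^m$.
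\end{lem}
\begin{proof}
Decompose $U=K^m$ as a direct sum of $r$ subspaces permuted by $G$, with $r$ maximal. They have a common dimension $k=m/r$, and the stabilizer of one of them induces on it a primitive irreducible local group $G_1$. The kernel $G_0$ of the permutation action embeds in $G_1^r$, and $\|G\|\leq\beta^{r-1}\|G_0\|$ by Lemma \ref{perm}. We choose a constant $M$ in the first two cases below, and then $\ell_0$ in the third.

Suppose $k>M$ and $r\geq3$. By \eqref{two}, $|G_0|_{p'}\leq|G_1|_{p'}^2$. Since $2\leq2r/3$, Lemma \ref{tame} gives
$$\|G\|\leq\Bigl(C\beta k^4\bigl(Ck\,g(k)q^k\bigr)^{2/3}\Bigr)^r.$$
This is at most $q^m$ if $M$ is large, because $\log g(k)=o(k)$.

Suppose $k>M$ and $r\leq2$. Then $|G|_p\leq Cm^8$ by Lemma \ref{tame}. So the centralizer $Z$ of $P$ has index at most $|\Aut P|\leq\exp(C\log^2m)$. Put $C_0=w^{6e}$ and assume $|P|>C_0$. The field $K_\infty=K(\mu_{p^\infty})$ splits $P$, and its residue field has at most $q^e$ elements. Since $U$ is irreducible, $G\times\Gal(K_\infty/K)$ permutes the $P$-isotypic components of $U\otimes K_\infty$ transitively. So all irreducible constituents have the same multiplicity $\nu$. Taking each once gives a faithful representation of $P$ of dimension $m/\nu$ with traces in $K$. Thus \eqref{schur} forces $\nu<m/(6e)$.

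The group $Z$ acts faithfully on the sum of the multiplicity spaces. By transitivity, its images on them are all isomorphic to one local group $Z_1\subset\GL_\nu(K_\infty)$. As in Lemma \ref{tame}, a $p'$-element of $Z_1$ has order at most $q^{e\nu}$. Using \eqref{two} twice, we find
$$|Z|_{p'}\leq|Z_1|_{p'}^2\leq q^{4e\nu}\leq q^{2m/3}.$$
Hence $|G|\leq q^{2m/3}\exp(C\log^2m)$, which is at most $q^m$ if $M$ is large.

Finally, suppose $k\leq M$. Only finitely many primes are orders of elements of $\GL_M(K)$, and we take $\ell_0$ larger than all of them. Then $\|G_0\|=|G_0|_p\leq(w^k/\beta)^r$ by \eqref{schur}, so $\|G\|\leq w^m$.
\end{proof}

\begin{lem}\label{bounded}
Given $C_0$, there is an open subgroup of the wild inertia group of $G_K$ that acts trivially in every representation of $G_K$ with $|P|\leq C_0$.
\end{lem}
\begin{proof}
We may take $C_0$ to be an integer. Let $F$ be the compositum of the finitely many extensions of $K$ of degree at most $C_0!$. In any such representation, the image $H$ of $G_F$ centralizes $P$. So the wild inertia group $P_H\subset P$ is central in $H$, and the inertia group of $H$ is a direct product $P_H\times\langle\tau\rangle$. The subgroup $\langle\tau\rangle$ is then normal. The quotient $H/\langle\tau\rangle$ is cyclic modulo the central subgroup $P_H$, so it is abelian. By local class field theory, the wild inertia group of $G_F$ therefore acts through the quotient of the principal units of $F$ by their $C_0!$-th powers. This finite quotient does not depend on the representation.
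\end{proof}

For the lower bound we need two more lemmas. The first says that the elementary abelian part of an $S_k$-extension can be prescribed almost at will.

\begin{lem}\label{trace}
The space $\Hom(S_k,\bF_p)$ has a basis $\theta_1,\ldots,\theta_d$, where $d\leq k+2$, with the following property for every finite extension $F/K$. One may choose $\psi_1,\ldots,\psi_d$ in turn, each an arbitrary nonzero element of a subspace of $X(F)$ of codimension at most $k+1$ determined by the earlier choices, and there is then a homomorphism $\rho:G_F\to S_k$ with $\theta_i\rho=\psi_i$ for all $i$.
\end{lem}
\begin{proof}
Let $k=0$. If $S_0=\mu$, let $G_F$ act trivially on $\mu$. Otherwise let $\theta_1$ be the projection onto $\Gal(E/K)$, take any nonzero $\psi_1$, and let $G_F$ act on $\mu$ through $\psi_1$. In both cases the last basis element is the projection onto $\mu/\mu^p\cong\bF_p$, and $\rho$ is given by a cocycle with values in $\mu$. So the last character may be anything in the image of $H^1(F,\mu)\to X(F)$. The cokernel of this map embeds in $H^2(F,\mu^p)$, which is cyclic by Tate duality \cite[II, \S5.2]{SerreCG}. Hence the image has codimension at most $1$.

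Now let $k\geq1$. Take for $\theta_1$ the projection of $S_k$ onto $\bZ/p\bZ$. Each basis character $\theta$ of $S_{k-1}$ gives a further basis character $\tilde\theta$ of $S_k$, namely the sum of $\theta$ over the $p$ coordinates. A nonzero $\psi_1$ cuts out an extension $F'/F$ of degree $p$. Choose $x_j\in G_F$ with $\psi_1(x_j)=j$ for $j\in\bF_p$, and for $\sigma\in G_F$ write
$$\sigma x_j=x_{j+\psi_1(\sigma)}\sigma_j,\qquad\sigma_j\in G_{F'}.$$
Any $\rho':G_{F'}\to S_{k-1}$ induces a homomorphism $\rho:G_F\to S_k$, with coordinates $\rho'(\sigma_j)$ and top component $\psi_1(\sigma)$. Then $\tilde\theta\rho=\Cor(\theta\rho')$, where $\Cor:X(F')\to X(F)$ is the trace, or corestriction.

By local class field theory \cite[XIII, \S4]{SerreLF}, $\Cor$ is dual to the natural map $F^\times/F^{\times p}\to F'^\times/F'^{\times p}$. The kernel of that map is $H^1(\Gal(F'/F),\mu_p(F'))$, of order at most $p$. So $\Cor$ carries a subspace of codimension at most $k$ onto one of codimension at most $k+1$. At each later step we offer the image of the subspace given by induction over $F'$, and we lift the chosen character to that subspace.
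\end{proof}

For an element $x$ of an abelian group $A$, let $x[u]\in A^r$ have $x$ in position $u$ and $0$ elsewhere.

\begin{lem}\label{commutator}
Let $S$ be a finite $p$-group with Frattini quotient $A$, and let $\Delta$ be a subgroup of $S^r$. Suppose that for each $u$ there are $u',u''$, with $u,u',u''$ distinct, such that the image of $\Delta$ in $A^r$ contains $x[u]-x[u']$ and $x[u]-x[u'']$ for all $x\in A$. Then $\Delta$ contains the commutator subgroup of $S^r$.
\end{lem}
\begin{proof}
Let $\gamma_c$ denote the lower central series. Let $A_c$ be the quotient of $\gamma_c(S)/\gamma_{c+1}(S)$ by its $p$th powers, so that $A_1=A$. Commutators give bilinear maps $A_c\times A_1\to A_{c+1}$ whose values span $A_{c+1}$. If $\Delta_c$ is the image of $\Delta\cap\gamma_c(S^r)$ in $A_c^r$, then $[\Delta_c,\Delta_1]\subset\Delta_{c+1}$. The identity
$$\bigl[\,x[u]-x[u'],\ y[u]-y[u'']\,\bigr]=[x,y][u]$$
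shows that $\Delta_2=A_2^r$. Since $\Delta_1$ maps onto each coordinate, induction gives $\Delta_c=A_c^r$ for all $c\geq2$. By Nakayama's Lemma, $\Delta\cap\gamma_c(S^r)$ maps onto $\gamma_c(S^r)/\gamma_{c+1}(S^r)$ for these $c$. The result follows by descending induction.
\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{translate} throughout. We establish an upper bound and then two lower bounds, one tame and one wild, all valid for every $K$.

For the upper bound, let $G$ be the image of $G_K$ on a space $V$ of dimension at most $n$. Decompose $V$ into irreducible summands. Let $V'$, of dimension $n'$, be the sum of those on which wild inertia has image of order at most $C_0$. By Lemma \ref{bounded}, the image of wild inertia on $V'$ has bounded order. So by Lemma \ref{tame}, the image of $G$ on $V'$ has order at most $Cn\,g(n')q^{n'}$, where $g(0)=1$. Applying Lemma \ref{dichotomy} to the other summands gives
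$$\|G\|\leq Cn\,g(n')q^{n'}\lambda^{n-n'}.$$
By \eqref{two} and \eqref{order}, $|G|/\|G\|\leq\prod_{\ell\leq\ell_0}(C_\ell n)^2$. If $q<w$, then moreover $g(n')q^{n'}\leq Cw^{n'}$. Therefore, for $n\geq2$,
$$D(K,n)\leq n^Cq^ng(n)\ \mbox{ if }q\geq w,\qquad D(K,n)\leq n^Cw^n\ \mbox{ if }q<w.$$

For the tame lower bound, write $g(n)=d_1\cdots d_k$ as a product of powers of distinct primes, and put $n_1=\sum d_i\leq n$. The sum of the representations $V_{d_i}$ of Example \ref{extame} cuts out an extension whose residue degree is divisible by $g(n)$. Its ramification index is divisible by each of the pairwise coprime integers $(q^{d_i}-1)/(q-1)$. Hence
$$D(K,n)\geq g(n)q^{n_1-k}.$$
The first $k$ primes sum to at most $n$, so $k=O(\sqrt{n/\log n})$. Let $\ell$ be the largest prime factor of $g(n)$ and $\ell'$ the next prime. The integer $g(n)\ell'/\ell$ exceeds $g(n)$ and is the order of a permutation of at most $n_1+\ell'-\ell$ letters. So $n-n_1<\ell'-\ell$. Now $\ell=O(\sqrt{n\log n})$ by \cite{MNR}, and $\ell'-\ell=O(\ell/\log\ell)$ by the Prime Number Theorem with its classical error term. Thus
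$$D(K,n)\geq q^ng(n)\exp\bigl(-C\sqrt{n/\log n}\bigr).$$

It remains to prove that $D(K,n)\geq w^n\exp(-C\log^4n)$ for large $n$. We induce a representation from a tame extension of small degree, after arranging that its conjugates are nearly independent.

Fix an odd prime $\ell\neq p$ such that the order of $q$ modulo $\ell$ is prime to $p$. Any prime factor of $(q^j-1)/(q-1)$ will do, where $j\neq p$ is an odd prime. For a power $r>1$ of $\ell$, let $s$ and $b$ be the orders of $p$ and $q$ modulo $r$. Then $p\nmid b$ and $s/b\leq f$. The cyclotomic polynomial $\Phi_r$ splits over $\bF_p$ into $h$ irreducible factors of degree $s$. Here $h\leq h_0$, where $h_0$ is the index in $\bZ_\ell^\times$ of the closed subgroup generated by $p$. In particular $s\geq r/(2h_0)$. Put $k_0=\lfloor\log_pn\rfloor$ and $d_0=p(k_0+2)^2$, and take the least $r$ for which
\begin{equation}\label{room}
p^{\,s-fd_0-k_0-1}>h_0.
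\end{equation}
Then $r=O(\log^2n)$.

Using its base $p$ expansion, write $m=\lfloor n/(rt)\rfloor$ as a sum of at most $(p-1)(k_0+1)$ powers $p^k$ with $k\leq k_0$. Let $S\subset\GL_{tm}(K)$ be the product of the corresponding groups $S_k$. Its Frattini quotient $A$ has dimension $d\leq d_0$, and Example \ref{exwild} gives
\begin{equation}\label{size}
|[S,S]|\geq w^{tm}\exp(-C\log^2n).
\end{equation}

Let $F=K(\pi^{1/r})$ and $L=F(\zeta_r)$. Then $T=\Gal(L/K)=\langle\tau\rangle\rtimes\langle\varphi\rangle$, where $\tau$ has order $r$, the group $\langle\varphi\rangle=\Gal(L/F)$ has order $b$, and $\varphi\tau\varphi^{-1}=\tau^q$. As $p\nmid|T|$, restriction identifies $X(F)$ with $X(L)^\varphi$. The logarithm and the Normal Basis Theorem identify the principal units of $L$ modulo torsion with a $T$-stable lattice in $\bQ_p[T]^{[K:\bQ_p]}$. This lattice is free over $\bZ_p[T]$, again because $p\nmid|T|$. By local class field theory and semisimplicity, $X(L)$ therefore contains a copy of $\bF_p[T]$.

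Let $\epsilon_1,\ldots,\epsilon_h\in\bF_p[\tau]$ be the idempotents belonging to the factors of $\Phi_r$. Each $\kappa_j=\epsilon_j\bF_p[\tau]$ is a field with $p^s$ elements. Conjugation by $\varphi$ is the $q$th power map on $\bF_p[\tau]$. So it fixes $\epsilon_j$ and induces an automorphism of $\kappa_j$ of order $b$. By Galois descent, a $\varphi$-stable $\kappa_j$-subspace $W\subset\epsilon_jX(L)$ satisfies
\begin{equation}\label{descent}
\dim_{\bF_p}W^\varphi=(s/b)\dim_{\kappa_j}W.
\end{equation}
Taking $W=\epsilon_j\bF_p[T]$, of dimension $b$, shows that $\dim_{\bF_p}\epsilon_jX(F)\geq s$.

We now apply Lemma \ref{trace} over $F$ to each factor of $S$ in turn. We claim that $\psi_1,\ldots,\psi_d\in X(F)$ can be chosen so that
\begin{equation}\label{independent}
\epsilon_j\psi_1,\ldots,\epsilon_j\psi_d\mbox{ are linearly independent over }\kappa_j\mbox{ for every }j.
\end{equation}
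Suppose $\psi_1,\ldots,\psi_{i-1}$ have been chosen, and let $W_j$ be the $\kappa_j$-span of their $\epsilon_j$-components. By \eqref{descent}, the set of $\psi\in X(F)$ with $\epsilon_j\psi\in W_j$ is a subspace of codimension at least $s-fd_0$. The lemma offers us a subspace $Y$ of codimension at most $k_0+1$. By \eqref{room}, each of the $h$ forbidden subspaces contains less than a fraction $1/h_0$ of $Y$. So some $\psi_i\in Y$ avoids them all, and it is necessarily nonzero. This proves the claim.

Let $\rho:G_F\to S$ be the resulting homomorphism, and induce it to $G_K$. We obtain a representation of dimension $rtm\leq n$. Its restriction to $G_L$ is the sum of the conjugates of $\rho|_{G_L}$ under lifts of $\tau^u$, for $0\leq u<r$. Let $\Delta\subset S^r$ be the image of $G_L$. The coordinate characters of $A^r$ pull back to the characters $\tau^u\psi_i$. So the image of $\Delta$ in $A^r$ is the annihilator of the space of all $(c_{iu})$ satisfying
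$$\sum_{i,u}c_{iu}\,\tau^u\psi_i=0,\qquad c_{iu}\in\bF_p.$$
In such a relation, \eqref{independent} shows that each $\sum_uc_{iu}\tau^u$ is killed by every $\epsilon_j$. It is therefore a multiple of
$$\Phi_r(\tau)=1+\tau^{r/\ell}+\cdots+\tau^{(\ell-1)r/\ell},$$
which means that $c_{iu}$ depends only on $i$ and on $u$ modulo $r/\ell$. Consequently the image of $\Delta$ contains $x[u]-x[u']$ whenever $x\in A$ and $u\equiv u'\bmod r/\ell$. Since $\ell\geq3$, Lemma \ref{commutator} applies. Combining it with \eqref{size}, $rtm>n-rt$ and $r=O(\log^2n)$, we conclude that
$$D(K,n)\geq|\Delta|\geq|[S,S]|^r\geq w^n\exp(-C\log^4n).$$
The three bounds together give the theorem.
\end{proof}

\begin{cor}\label{poly}
For every finite extension $K$ of $\bQ_p$, the largest degree of the splitting field of a polynomial of degree $n$ over $K$ is $p^{n/(p-1)}\exp(O(\log^4n))$.
\end{cor}
\begin{proof}
A permutation of $n$ letters of prime power order has order at most $n$. So Lemma \ref{perm} and \eqref{two} bound the degree by $n^{2\ell_0}\beta^{n-1}$. For the lower bound, repeat the wild construction with $S_0$ trivial, $t=1$ and $\beta$ in place of $w$. It produces an action of $G_K$ on at most $n$ letters whose image has order at least $\beta^n\exp(-C\log^4n)$. Every such action is the action on the roots of a polynomial.
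\end{proof}

\end{document}
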